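\documentclass[11pt,letterpaper,reqno]{amsart}

\title[Symplectic Wave Packet Dynamics of Arbitrary Order]{Symplectic Semiclassical Wave Packet Dynamics\\ of Arbitrary Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[colorlinks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\M{\mathcal{M}}
\def\Pol{\mathcal{P}}
\def\Q{\mathcal{Q}}
\def\eps{\varepsilon}
\def\defeq{\mathrel{\mathop:}=}
\def\ip#1#2{\langle#1,#2\rangle}
\def\exval#1{\langle#1\rangle}
\def\norm#1{\|#1\|}
\def\tr{\operatorname{tr}}
\def\Op{\operatorname{Op}}
\renewcommand{\Re}{\operatorname{Re}}
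\renewcommand{\Im}{\operatorname{Im}}
\def\d{{\bf d}}

\begin{document}

\begin{abstract}
  We extend symplectic Gaussian wave packet dynamics to all orders.
  For each $N \ge 2$ we construct a finite-dimensional symplectic manifold of wave functions, with global Darboux coordinates, on which the Schr\"odinger equation induces a complete Hamiltonian flow; $N = 2$ gives the Gaussians.
  On bounded time intervals the flow approximates the wave function to $O(\hbar^{(N-1)/2})$ and expectation values to $O(\hbar^{N})$.
  Both the rates and the dimension are optimal among all models with a fixed ansatz whose parameters depend continuously on the potential.
  The approximation remains valid up to one third of the Ehrenfest time, and an example with caustics shows that this cannot be improved in general for these manifolds.
  If the packet spreads at the maximal rate in all directions, it is valid up to any fraction of the Ehrenfest time smaller than one, provided that $N$ is large; for expectation values this holds for every $N$.
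\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background}
Consider the Schr\"odinger equation
\begin{equation}
  \label{eq:Schroedinger}
  i\hbar\,\partial_{t}\psi = \hat{H}\psi,
  \qquad
  \hat{H} = -\frac{\hbar^{2}}{2}\Delta + V(x),
  \qquad x \in \R^{d}.
\end{equation}
Throughout the paper, $V$ is real and smooth, and each of its derivatives of order at least two is bounded.

Gaussian wave packets~\cite{He1975,Ha1980} replace \eqref{eq:Schroedinger} by finitely many ordinary differential equations.
In their variational form~\cite{CoKa1990}, these equations retain the geometry of quantum mechanics.
\citet{FaLu2006} found their Poisson structure for spherical Gaussians (see also \citet[Chapter~II]{Lu2008}).
\citet{OhLe2013} proved that, for general Gaussians, they are Hamiltonian with respect to the pull-back of the symplectic form of $L^{2}(\R^{d})$, and reduced them by the phase symmetry.

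On bounded time intervals, the error of this dynamics in the wave function is $O(\hbar^{1/2})$.
For expectation values, \citet[Theorem~3.5]{LaLu2020} obtained $O(\hbar)$, \citet{Oh2021} obtained $O(\hbar^{3/2})$ for position and momentum in an asymptotic version of the equations, and \citet{BuDoHoLa2024} obtained $O(\hbar^{2})$ for general observables.
To our knowledge, $\hbar^{1/2}$ and $\hbar^{2}$ are the best rates known for a symplectic wave packet dynamics.
Hamiltonian models beyond the Gaussian do exist, such as the excited wave packets of \citet{Oh2018} and the moment truncations of \citet{BaBoCr2018}, but we know of no higher-order error bounds for them.

Arbitrary accuracy is available if one gives up the symplectic structure.
The expansions of \citet{Ha1998}, \citet{CoRo1997}, and \citet{HaJo1999}, as well as higher-order Gaussian beams~\cite{Ra1982}, attach corrections to a classical trajectory.
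If the linearized classical flow grows like $e^{\lambda t}$, the expansion of \cite{CoRo1997} holds up to one third of the Ehrenfest time
\begin{equation*}
  T_{E} \defeq \frac{1}{2\lambda}\log\frac{1}{\hbar}.
\end{equation*}
Longer times have been reached in hyperbolic settings by passing to WKB-type states; see \citet{DeRo2003}, \citet{ScVaTo2012}, and \citet{Ta2026}.

\subsection{Main Results and Outline}
We show that one can have both arbitrary accuracy and the symplectic structure, with the smallest possible number of parameters.

In Section~\ref{sec:Manifold} we construct nested manifolds $\M_{2} \subset \M_{3} \subset \cdots \subset L^{2}(\R^{d})$, independent of $V$, where $\M_{2}$ consists of the Gaussians.
Theorem~\ref{thm:Hamiltonian} shows that each $\M_{N}$ is symplectic and carries a complete Hamiltonian flow.
Reduction by the phase symmetry gives a cotangent bundle of dimension
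\begin{equation*}
  D_{N} \defeq 2\binom{N+d}{d} - 2.
\end{equation*}
The case $N = 2$ is the dynamics of \cite[Theorems~3.2 and 4.1]{OhLe2013}.

Sections~\ref{sec:WaveFunction} and \ref{sec:Expectation} prove the error bounds of Theorem~\ref{thm:accuracy}.
For Gaussian initial data, the solution $u_{N}$ on $\M_{N}$ satisfies
\begin{equation*}
  \norm{u_{N}(t) - \psi(t)} \le C\,\hbar^{(N-1)/2},
  \qquad
  \bigl| \exval{\hat{a}}_{u_{N}(t)} - \exval{\hat{a}}_{\psi(t)} \bigr| \le C\,\hbar^{N}
\end{equation*}
on bounded time intervals.
The theorem also gives the growth of the errors in time.
Section~\ref{sec:Optimality} proves the converse (Theorem~\ref{thm:optimality}): No model with fewer than $D_{N+1}$ parameters, Hamiltonian or not, improves on either rate.

We close with two examples on the time scale.
At an isotropic barrier top (Section~\ref{sec:Barrier}), the wave function is approximated up to $\frac{N-1}{N+1}T_{E}$ and expectation values up to $T_{E}$.
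In the presence of caustics (Section~\ref{sec:Caustic}), the solution may leave every $\M_{N}$ at time $T_{E}/3$, which is the time guaranteed by the theorem in general.

\section{Wave Packet Dynamics of Order $N$}
\label{sec:Manifold}
The natural successor of a Gaussian is the exponential of a complex polynomial of degree $N$.
Such a function is usually not square integrable, and so we first modify the exponential.

\subsection{Densities with Prescribed Moments}
Let $N \ge 2$, let $\Pol_{N}$ be the space of real polynomials on $\R^{d}$ of degree at most $N$, and let $\Pol_{N}^{\C}$ be its complexification.
Our configuration space is the open cone
\begin{equation*}
  \Q_{N} \defeq \{ \mu \in \Pol_{N}^{*} \mid \mu(r) > 0 \text{ for every nonzero } r \in \Pol_{N} \text{ with } r \ge 0 \},
\end{equation*}
with the moments $\mu_{\alpha} \defeq \mu(x^{\alpha})$, $|\alpha| \le N$, as coordinates.
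Each $\mu \in \Q_{N}$ has a positive mass $\mu(1)$, a mean, and a positive-definite covariance.
Let $\gamma_{\mu}$ be the Gaussian density with this mass, mean, and covariance.

Fix a smooth function $E\colon \R \to (0,\infty)$ such that $E' > 0$, $E(s) = e^{s}$ for $s \le 1$, and $E$ is affine for $s \ge 2$.
All derivatives of positive order of $\ell \defeq \log E$ are bounded.
The idea of taming an exponential moment closure in this way is borrowed from kinetic theory; see \citet{AbBr2016}.

\begin{proposition}
  \label{prop:density}
  For each $\mu \in \Q_{N}$ there is a unique $P_{\mu} \in \Pol_{N}$ such that $\rho_{\mu} \defeq \gamma_{\mu}\,E(P_{\mu})$ satisfies $\int r\rho_{\mu}\,dx = \mu(r)$ for all $r \in \Pol_{N}$.
  It depends smoothly on $\mu$.
\end{proposition}

\begin{proof}
  Let $\mathcal{E}(s) \defeq \int_{-\infty}^{s}E$.
  The condition says that $P_{\mu}$ is a critical point of
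  \begin{equation*}
    P \mapsto \int \mathcal{E}(P)\,\gamma_{\mu}\,dx - \mu(P),
  \end{equation*}
  whose Hessian is positive-definite.
  This function tends to $+\infty$ along each ray $\{sP\}_{s > 0}$ with $P \ne 0$: If $P$ is positive somewhere, the first term grows quadratically, and otherwise $\mu(P) < 0$.
  Being convex, it therefore has a unique minimizer, which is smooth in $\mu$ by the implicit function theorem.
\end{proof}

We now set $\M_{N} \defeq \Q_{N} \times (\Pol_{N}/2\pi\hbar\mathbb{Z})$ and define
\begin{equation*}
  \iota\colon \M_{N} \to L^{2}(\R^{d});
  \qquad
  \iota(\mu,S) \defeq \sqrt{\rho_{\mu}}\;e^{iS/\hbar},
  \qquad
  S = \sum_{|\alpha| \le N} s_{\alpha}x^{\alpha}.
\end{equation*}
The map $\iota$ is injective, and it is smooth with values in the Schwartz space.
We identify $\M_{N}$ with its image.
By uniqueness in Proposition~\ref{prop:density}, the image consists of all functions $\sqrt{\gamma E(P)}\,e^{ir}$ with $P, r \in \Pol_{N}$ and $\gamma$ a Gaussian that has the same moments up to order two as $\gamma E(P)$.
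This description has three consequences:
\begin{enumerate}
\item[(M1)] As a set of functions, $\M_{N}$ is independent of $\hbar$, and $\M_{N} \subset \M_{N+1}$.
\item[(M2)] $\M_{2}$ is the manifold of Gaussian wave packets, because $P_{\mu} = 0$ if $N = 2$.
\item[(M3)] $\M_{N}$ is invariant under unitary affine changes of variables and under multiplication by $e^{ir}$ with $r \in \Pol_{N}$.
\end{enumerate}

\subsection{Symplectic Structure and Reduction}
As in \cite{OhLe2013}, the inner product is right-linear, and $L^{2}(\R^{d})$ carries the forms $\Theta = -\hbar\Im\ip{\psi}{\d\psi}$ and $\Omega = -\d\Theta = 2\hbar\Im\ip{\cdot}{\cdot}$.
We write $\exval{\hat{a}}_{u} \defeq \ip{u}{\hat{a}u}$ and $H \defeq \exval{\hat{H}} \circ \iota$.

\begin{theorem}
  \label{thm:Hamiltonian}
  Let $N \ge 2$ and $\hbar > 0$.
  \begin{enumerate}
  \item[(i)] The form $\Omega_{N} \defeq \iota^{*}\Omega$ equals $\sum_{|\alpha| \le N}\d\mu_{\alpha} \wedge \d s_{\alpha}$, and in particular is symplectic.
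  \item[(ii)] The Hamiltonian is
    \begin{equation*}
      H(\mu,S) = \frac{1}{2}\int |\nabla S|^{2}\rho_{\mu}\,dx + \int \Bigl( \frac{\hbar^{2}}{2}|\nabla\sqrt{\rho_{\mu}}|^{2} + V\rho_{\mu} \Bigr) dx,
    \end{equation*}
    and the system ${\bf i}_{X_{H}}\Omega_{N} = \d H$ reads
    \begin{equation}
      \label{eq:Hamilton}
      \dot{\mu}_{\alpha} = \int \nabla x^{\alpha} \cdot \nabla S\,\rho_{\mu}\,dx,
      \qquad
      \dot{s}_{\alpha} = -\frac{\partial H}{\partial\mu_{\alpha}}.
    \end{equation}
  \item[(iii)] Every solution of \eqref{eq:Hamilton} exists for all $t \in \R$.
  \item[(iv)] The phase action $u \mapsto e^{i\theta}u$ has the momentum map ${\bf J} = -\hbar\,\mu(1) = -\hbar\norm{u}^{2}$.
    The reduced space ${\bf J}^{-1}(-\hbar)/\mathbb{S}^{1}$ is the cotangent bundle $T^{*}\{ \mu \in \Q_{N} \mid \mu(1) = 1 \}$, of dimension $D_{N}$, and the reduced equations are \eqref{eq:Hamilton} for $1 \le |\alpha| \le N$.
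  \end{enumerate}
\end{theorem}

\begin{remark}
  In \cite{Lu2008,OhLe2013}, non-degeneracy comes from an almost complex structure.
  Here it comes from Madelung's observation that density and phase are conjugate: The moments are dual to the coefficients of the phase, whatever the form of $\rho_{\mu}$.
  The choice of $\rho_{\mu}$ matters for completeness and for accuracy.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:Hamiltonian}]
  We have $\iota^{*}\Theta = -\int\rho_{\mu}\,\d S\,dx = -\sum\mu_{\alpha}\,\d s_{\alpha}$.
  This gives (i), and shows that $\iota$ is an immersion.
  Part (ii) follows from $\hbar^{2}|\nabla u|^{2} = |\nabla S|^{2}\rho_{\mu} + \hbar^{2}|\nabla\sqrt{\rho_{\mu}}|^{2}$.
  The phase action translates $s_{0}$ by $\hbar\theta$, and $H$ does not depend on $s_{0}$.
  Hence (iv) is the elimination of a cyclic coordinate, with the cotangent fiber identified with $\Pol_{N}/\R$.

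  For (iii), we show that a solution $u$ stays in a compact subset of $\M_{N}$ on every bounded time interval.
  Both $\mu(1)$ and $H$ are conserved, and $|V| \le C(1 + |x|^{2})$.
  With $\hat{p} \defeq -i\hbar\nabla$, we thus have
  \begin{equation*}
    \norm{\hat{p}u}^{2} \le C(1 + \norm{xu}^{2}),
    \qquad
    \Bigl| \frac{d}{dt}\norm{xu}^{2} \Bigr| = 2\Bigl| \int x \cdot \nabla S\,\rho_{\mu}\,dx \Bigr| \le \norm{xu}^{2} + \norm{\hat{p}u}^{2},
  \end{equation*}
  and so
  \begin{equation}
    \label{eq:Gronwall}
    \norm{xu(t)} + \norm{\hat{p}u(t)} \le Ce^{C|t|}.
  \end{equation}
  Take a bounded sequence of times, with corresponding $\mu_{n}$ and $S_{n}$.
  By \eqref{eq:Gronwall} and Rellich's theorem, a subsequence of $\rho_{\mu_{n}}$ converges in $L^{1}$ and almost everywhere to a density $\rho_{\infty} \ne 0$.
  The means and covariances are bounded, and the uncertainty principle bounds the covariances from below.
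  So we may assume that $\gamma_{\mu_{n}}$ converges to a non-degenerate Gaussian $\gamma_{\infty}$.
  Then $P_{\mu_{n}} = E^{-1}(\rho_{\mu_{n}}/\gamma_{\mu_{n}})$ converges almost everywhere on $\{\rho_{\infty} > 0\}$.
  Since this set has positive measure, $P_{\mu_{n}}$ converges in $\Pol_{N}$ to some $P_{\infty}$.
  Hence $\mu_{n}$ converges to the moments of $\gamma_{\infty}E(P_{\infty})$, a point of $\Q_{N}$.
  The quadratic forms $\int|\nabla S|^{2}\rho_{\mu_{n}}dx$ are then uniformly positive-definite on $\Pol_{N}/\R$, and \eqref{eq:Gronwall} bounds $S_{n}$ modulo constants.
  The constant term lies in a circle.
\end{proof}

In terms of $u = \iota(\mu,S)$, the system~\eqref{eq:Hamilton} is the variational principle
\begin{equation}
  \label{eq:variational}
  \Im\Bigl\langle \xi,\ \dot{u} + \frac{i}{\hbar}\hat{H}u \Bigr\rangle = 0
  \quad\text{for all } \xi \in T_{u}\M_{N}.
\end{equation}
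By (M3) and Noether's theorem, it conserves the linear or angular momentum whenever $V$ has the corresponding symmetry.

\section{Approximation of the Wave Function}
\label{sec:WaveFunction}
\subsection{Statement of the Error Bounds}
Fix $q_{0}, p_{0} \in \R^{d}$ and a complex symmetric matrix $\mathcal{C}_{0} = \mathcal{A}_{0} + i\mathcal{B}_{0}$ with $\mathcal{B}_{0} > 0$, all independent of $\hbar$.
Let $\psi$ solve \eqref{eq:Schroedinger} and $u_{N}$ solve \eqref{eq:variational}, both with the initial value
\begin{equation*}
  \psi_{0}(x) = \frac{(\det\mathcal{B}_{0})^{1/4}}{(\pi\hbar)^{d/4}} \exp\Bigl\{ \frac{i}{\hbar}\Bigl[ p_{0} \cdot (x - q_{0}) + \frac{1}{2}(x - q_{0})^{T}\mathcal{C}_{0}(x - q_{0}) \Bigr] \Bigr\}.
\end{equation*}
Let $\varphi_{t}$ be the classical flow, and let $q(t)$, $p(t)$, and $\mathcal{C}(t) = \mathcal{A}(t) + i\mathcal{B}(t)$ solve Heller's equations
\begin{equation}
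  \label{eq:Heller}
  \dot{q} = p, \qquad \dot{p} = -\nabla V(q), \qquad \dot{\mathcal{C}} = -\mathcal{C}^{2} - \nabla^{2}V(q)
\end{equation}
with the above data.
Choose $\lambda > 0$, $\sigma \in [0,\lambda]$, and $C_{0}$ such that, for all $t \ge 0$,
\begin{equation}
  \label{eq:rates}
  \norm{D\varphi_{t}(q_{0},p_{0})} \le C_{0}e^{\lambda t},
  \qquad\text{and, if $\sigma > 0$,}\qquad
  \norm{\mathcal{B}(t)} \le C_{0}e^{-2\sigma t}.
\end{equation}
This is no restriction, since $\sigma = 0$ and $\lambda = 1 + \sup\norm{\nabla^{2}V}$ always qualify.
A positive $\sigma$ means that the packet spreads in every direction at rate at least $\sigma$.
We set
\begin{equation*}
  \eps \defeq \sqrt{\hbar},
  \qquad
  \Lambda(t) \defeq e^{2\sigma t},
  \qquad
  \delta(t) \defeq \eps\,e^{(3\lambda - 2\sigma)t}.
\end{equation*}

\begin{theorem}
  \label{thm:accuracy}
  Let $N \ge 2$ and $\nu > 0$.
  Let $\hat{a}$ be the semiclassical Weyl quantization of a real smooth function $a$ on $T^{*}\R^{d}$ whose derivatives of positive order are bounded.
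  There are $C, \hbar_{0} > 0$ such that, for all $\hbar \le \hbar_{0}$ and all $t \ge 0$ with $\delta(t) \le \hbar^{\nu}$,
  \begin{align}
    \label{eq:error-norm}
    \norm{u_{N}(t) - \psi(t)} &\le C\,\Lambda(t)\,\delta(t)^{N-1},
    \\
    \label{eq:error-observable}
    \bigl| \exval{\hat{a}}_{u_{N}(t)} - \exval{\hat{a}}_{\psi(t)} \bigr| &\le C\,\delta(t)^{2N}.
  \end{align}
  The constants depend on $V$ only through $C_{0}$, $\lambda$, $\sigma$, $|V(0)|$, $|\nabla V(0)|$, and bounds for finitely many higher derivatives.
\end{theorem}

\begin{remark}
  With $\sigma = 0$, the bounds are $C(\hbar^{1/2}e^{3\lambda t})^{N-1}$ and $C\hbar^{N}e^{6N\lambda t}$, and they hold for $t \le (1 - 2\nu)T_{E}/3$.
  For $N = 2$ and bounded $t$ they give the rates of \cite{BuDoHoLa2024}.
  To reach the rate in \eqref{eq:error-norm}, the expansion of \cite{Ha1998} uses polynomials of degree $3N - 6$, whereas ours have degree $N$.
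\end{remark}

In the rest of this section and the next, all times satisfy $\delta(t) \le \hbar^{\nu}$, and $\hbar$ is small.
In particular $e^{\lambda t} \le \hbar^{-1/2}$.
For a polynomial $h$ of bounded degree, $|h|$ denotes its norm in $L^{2}(g^{2}dy)$, where $g(y) \defeq \pi^{-d/4}e^{-|y|^{2}/2}$.
It is equivalent to the maximum of the coefficients.

\subsection{A Moving Frame}
We use a matrix version of the Gaussian wave packet transform of \citet{RuSm2013}.
Let $L$ solve $\dot{L} = \mathcal{A}L$ with $L(0) = \mathcal{B}_{0}^{-1/2}$; then \eqref{eq:Heller} gives $LL^{T} = \mathcal{B}^{-1}$.
Let $\dot{\phi} = |p|^{2}/2 - V(q) - \frac{\hbar}{2}\tr\mathcal{B}$ with $\phi(0) = 0$, and define unitary maps by
\begin{equation*}
  (\mathcal{U}_{t}v)(x) \defeq \frac{v(y)}{\sqrt{\eps^{d}\det L}} \exp\Bigl\{ \frac{i}{\hbar}\Bigl[ \phi + p \cdot (x - q) + \frac{1}{2}(x - q)^{T}\mathcal{A}(x - q) \Bigr] \Bigr\},
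  \qquad
  x = q + \eps Ly.
\end{equation*}
Then $\mathcal{U}_{0}g = \psi_{0}$, and substitution using \eqref{eq:Heller} gives
\begin{equation}
  \label{eq:frame}
  \mathcal{U}_{t}^{-1}\Bigl( \partial_{t} + \frac{i}{\hbar}\hat{H} \Bigr)\mathcal{U}_{t} = \partial_{t} + i(K + w),
  \qquad
  K \defeq \frac{1}{2}\bigl( -\nabla^{T}G\nabla + y^{T}Gy - \tr G \bigr).
\end{equation}
Here $G \defeq L^{-1}L^{-T}$, so that $\tr G = \tr\mathcal{B}$, and $w(y)$ is $\hbar^{-1}V(q + \eps Ly)$ minus its Taylor polynomial of degree two at $y = 0$.
For $j \ge 3$, let $w_{j}$ be the homogeneous Taylor term of $w$ of degree $j$.
For $n \ge 2$, let $w_{>n} \defeq w - \sum_{3 \le j \le n}w_{j}$.

\begin{lemma}
  \label{lem:frame}
  Let $\omega \defeq 1 + \Lambda\tr\mathcal{B}$.
  \begin{enumerate}
  \item[(i)] $\norm{L} + \norm{\mathcal{A}L} + \norm{L^{-1}} \le Ce^{\lambda t}$.
  \item[(ii)] $|w_{j}| \le C\Lambda\delta^{j-2}$, and $|\partial^{\alpha}w_{>n}(y)| \le C_{\alpha}\Lambda\delta^{n-1}(1 + |y|)^{n+1}$ for all $\alpha$.
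  \item[(iii)] $\int_{0}^{t}\omega\,\delta^{k}\,ds \le C\delta(t)^{k}$ for each $k \ge 1$.
  \item[(iv)] $\min\bigl( 2, \int_{s}^{t}\tr\mathcal{B} \bigr) \le C\Lambda(s)^{-1}$ for $0 \le s \le t$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $Q$ solve $\ddot{Q} = -\nabla^{2}V(q)Q$ with $Q(0) = \mathcal{B}_{0}^{-1/2}$ and $\dot{Q}(0) = \mathcal{C}_{0}Q(0)$.
  Then $\mathcal{C} = \dot{Q}Q^{-1}$ and $QQ^{*} = \mathcal{B}^{-1}$ (see \cite[Chapter~V]{Lu2008}).
  Hence
  \begin{equation*}
    \tr(QQ^{*} + \dot{Q}\dot{Q}^{*}) = \tr(\mathcal{B}^{-1} + \mathcal{A}\mathcal{B}^{-1}\mathcal{A} + \mathcal{B}).
  \end{equation*}
  The right-hand side is the sum of the squared Frobenius norms of $L$, $\mathcal{A}L$, and $L^{-1}$, so (i) follows from \eqref{eq:rates}.

  The derivatives of $w$ of order $j \ge 3$ are bounded by $C\eps^{j-2}e^{j\lambda t} = C\Lambda\delta^{j-2}e^{-2(j-3)(\lambda - \sigma)t}$.
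  Taylor's theorem and $\delta \le 1$ give (ii).

  Since $\delta$ grows exponentially, (iii) follows once $\int_{t}^{t+1}\omega \le C$.
  For $\sigma > 0$ this is immediate from \eqref{eq:rates}.
  For $\sigma = 0$ we use the Maslov angle.
  The imaginary part of $\mathcal{C} + iI$ is at least $I$.
  Its inverse therefore has norm at most one, and the sum $\vartheta$ of the arguments of its eigenvalues lies in $(0,d\pi)$.
  By \eqref{eq:Heller},
  \begin{equation*}
    \dot{\vartheta} = \Im\frac{d}{dt}\log\det(\mathcal{C} + iI) = -\tr\mathcal{B} + d - \Im\tr\bigl[ (\mathcal{C} + iI)^{-1}(\nabla^{2}V(q) - I) \bigr].
  \end{equation*}
  Integration gives $\int_{t}^{t+1}\tr\mathcal{B} \le C$.
  Finally, (iv) is trivial for $\sigma = 0$ and follows from \eqref{eq:rates} otherwise.
\end{proof}

By (M3), $\mathcal{U}_{t}$ maps $\M_{N}$ onto itself.
So $v \defeq \mathcal{U}_{t}^{-1}u_{N}$ is a curve in $\M_{N}$ with $v(0) = g$.
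Define the function $\mathsf{R}$ by
\begin{equation*}
  \mathsf{R}\,v \defeq \dot{v} + i(K + w)v.
\end{equation*}
Then \eqref{eq:variational} becomes $\Im\ip{\xi}{\mathsf{R}v} = 0$ for all $\xi \in T_{v}\M_{N}$.

\subsection{Coordinates near the Gaussian}
Near $g$, the elements of $\M_{N}$ are exponentials of polynomials except in their far tails.

\begin{lemma}
  \label{lem:chart}
  There are $r_{0} > 0$ and a smooth map $F \mapsto P^{F} \in \Pol_{N}$ on $\{ F \in \Pol_{N} \mid |F| < r_{0} \}$, with $P^{0} = 0$ and $|P^{F}| \le C|F|$, such that
  \begin{equation*}
    v = g\,e^{f + \tau_{F}},
    \qquad
    f = F + iS \in \Pol_{N}^{\C},
    \qquad
    \tau_{F} \defeq \tfrac{1}{2}\bigl( \ell(P^{F}) - P^{F} \bigr),
  \end{equation*}
  parametrizes a neighborhood of $g$ in $\M_{N}$, with $S \in \Pol_{N}/2\pi\mathbb{Z}$ arbitrary.
  Uniformly in this neighborhood, $|v(y)| \le Ce^{-|y|^{2}/4}$, and $\norm{hv}$ is comparable to $|h|$ for polynomials $h$ of bounded degree.
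\end{lemma}

\begin{proof}
  Put $F(\mu) \defeq \frac{1}{2}\bigl( \log(\gamma_{\mu}/g^{2}) + P_{\mu} \bigr) \in \Pol_{N}$, so that $\rho_{\mu} = g^{2}\exp\bigl( 2F + \ell(P_{\mu}) - P_{\mu} \bigr)$.
  At the moments of $g^{2}$ we have $F = P_{\mu} = 0$.
  Since $\ell'(0) = 1$, a variation of $\mu$ there gives $\dot{\rho} = 2\dot{F}g^{2}$, and so $\dot{F} = 0$ forces $\dot{\mu} = 0$.
  Thus $\mu \mapsto F(\mu)$ is a local diffeomorphism, and we set $P^{F(\mu)} \defeq P_{\mu}$.
  For small $r_{0}$, the covariance of $\gamma_{\mu}$ is close to that of $g^{2}$ and $E(P_{\mu}) \le C(1 + |y|)^{N}$, while $|v| \ge c > 0$ on the unit ball.
  This gives the remaining claims.
\end{proof}

Write $\tau'[r]$ for the derivative of $\tau_{F}$ with respect to $F$ in the direction $r \in \Pol_{N}$.
The tangent space at $v$ is spanned by the vectors $irv$ and $(r + \tau'[r])v$.
The variational principle thus splits into
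\begin{equation}
  \label{eq:orthogonality}
  \int r\,\Re\mathsf{R}\;|v|^{2}dy = 0,
  \qquad
  \int (r + \tau'[r])\,\Im\mathsf{R}\;|v|^{2}dy = 0
  \qquad\text{for all } r \in \Pol_{N}.
\end{equation}

Call a function $h$ {\em negligible} if $\norm{hv} = O(\hbar^{\infty})$.
The functions $\tau_{F}$ and $\tau'[r]$ with $|r| \le 1$, and all their $y$-derivatives, are polynomially bounded in $y$.
They vanish where $P^{F} < 1$, and hence on $\{ 1 + |y| \le c|F|^{-1/N} \}$.
So, if $|F| = O(\hbar^{\nu})$, each of them is negligible, and remains so after multiplication by any function bounded by $\hbar^{-C}(1 + |y|)^{C}$.

\subsection{Estimates of the Parameters}
For any smooth function $h$ we have
\begin{equation}
  \label{eq:K}
  K(ge^{h}) = \bigl( \mathcal{L}h - \tfrac{1}{2}\nabla h^{T}G\nabla h \bigr)ge^{h},
  \qquad
  \mathcal{L} \defeq -\tfrac{1}{2}\nabla^{T}G\nabla + y^{T}G\nabla.
\end{equation}
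The operator $\mathcal{L}$ is symmetric in $L^{2}(g^{2}dy)$ and preserves each $\Pol_{k}^{\C}$.
It therefore commutes with the orthogonal projection $\Pi_{k}$ onto the span of the Hermite polynomials of degree $k$.
Let $\Pi \defeq \sum_{k \le N}\Pi_{k}$ and $f_{k} \defeq \Pi_{k}f$, and define the polynomials
\begin{equation*}
  Z \defeq \frac{i}{2}\nabla f^{T}G\nabla f - i\sum_{3 \le j \le N}w_{j},
  \qquad
  \mathfrak{e} \defeq \dot{f} + i\mathcal{L}f - \Pi Z \in \Pol_{N}^{\C}.
\end{equation*}
When $\sigma > 0$, the phase grows faster than the modulus deforms.
We account for this with the norms
\begin{equation*}
  |h|_{t} \defeq |\Re h| + \Lambda(t)^{-1}|\Im h|,
  \qquad
  \norm{h}_{t} \defeq \norm{(\Re h)v} + \Lambda(t)^{-1}\norm{(\Im h)v},
\end{equation*}
which are equivalent on polynomials of bounded degree.

\begin{proposition}
  \label{prop:parameters}
  The curve $v$ stays in the chart of Lemma~\ref{lem:chart}.
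  With $m_{k} \defeq \max(k - 2, 1)$,
  \begin{equation}
    \label{eq:parameters}
    |f_{k}|_{t} \le C\delta^{m_{k}} \quad (0 \le k \le N),
    \qquad
    |\mathfrak{e}|_{t} + |Z - \Pi Z|_{t} + \norm{\mathsf{R}}_{t} \le C\omega\,\delta^{N-1}.
  \end{equation}
\end{proposition}

\begin{proof}
  Let $0 = A_{0} < A_{1} < A_{2} < \cdots$ be constants to be chosen.
  Consider the largest time interval containing $0$ on which $v$ is in the chart and $|f_{k}|_{t} \le A_{m_{k}}\delta^{m_{k}}$ for all $k$.
  Constants that depend on the $A_{m}$ are written $C_{A}$.
  On this interval $|F| \le C_{A}\hbar^{\nu} < r_{0}/2$, and $f$, $G$, and $\Lambda$ are bounded by a power of $1/\hbar$.

  {\em Step 1: The residual.}
  By \eqref{eq:K},
  \begin{equation*}
    \mathsf{R} = \mathfrak{e} + \tau'[\Re\mathfrak{e}] - Y,
    \qquad
    Y = (Z - \Pi Z) - iw_{>N} + \text{negligible terms}.
  \end{equation*}
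  The negligible terms are those containing $y$-derivatives of $\tau_{F}$, together with $\tau'[\Re(\dot{f} - \mathfrak{e})]$; note that $\dot{f} - \mathfrak{e} = \Pi Z - i\mathcal{L}f$ is bounded by a power of $1/\hbar$.
  Take $r = \Re\mathfrak{e}$ in the first identity of \eqref{eq:orthogonality} and $r = \Im\mathfrak{e}$ in the second.
  Since $\norm{\tau'[r]v} \le \frac{1}{2}\norm{rv}$ for small $\hbar$, we get $|\Re\mathfrak{e}| \le C\norm{(\Re Y)v}$ and $|\Im\mathfrak{e}| \le C\norm{(\Im Y)v}$.
  Hence
  \begin{equation}
    \label{eq:quasi-optimal}
    |\mathfrak{e}|_{t} + \norm{\mathsf{R}}_{t} \le C\norm{Y}_{t}.
  \end{equation}

  {\em Step 2: The forcing.}
  Separating real and imaginary parts gives
  \begin{equation*}
    \bigl| i\nabla f_{j}^{T}G\nabla f_{l} \bigr|_{t} \le C\omega\,|f_{j}|_{t}\,|f_{l}|_{t}.
  \end{equation*}
  This term contributes to $\Pi_{k}Z$ only if $j + l - 2 \ge k$, in which case $m_{j} + m_{l} \ge \max(2, k - 2)$.
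  Taking $k > N$ and using Lemma~\ref{lem:frame}(ii), we obtain
  \begin{equation}
    \label{eq:Y}
    |Z - \Pi Z|_{t} + \norm{Y}_{t} \le C\delta^{N-1} + C_{A}\,\omega\,\delta^{\max(2,N-1)}.
  \end{equation}
  For $k \le N$ we have $m_{j} + m_{l} \ge m_{k}$, and equality forces $m_{j}, m_{l} \le m_{k} - 1$.
  Also, $\Pi_{k}w_{j} = 0$ unless $j \ge k$, and then $|iw_{j}|_{t} \le C\delta^{m_{k}}$.
  Finally, $m_{k} \le N - 1$ and $m_{k} < \max(2, N - 1)$.
  Combining these facts with \eqref{eq:quasi-optimal} and \eqref{eq:Y} gives
  \begin{equation}
    \label{eq:forcing}
    |\dot{f}_{k} + i\mathcal{L}f_{k}|_{t} = |\Pi_{k}Z + \Pi_{k}\mathfrak{e}|_{t}
    \le \bigl( C(1 + A_{m_{k}-1}^{2}) + C_{A}\delta \bigr)\,\omega\,\delta^{m_{k}}.
  \end{equation}

  {\em Step 3: Closing the estimate.}
  The propagator $\mathcal{O}(t,s)$ of $\dot{h} = -i\mathcal{L}h$ on $\Pol_{N}^{\C}$ is unitary for $|\cdot|$, and $\mathcal{L}$ has norm at most $C\tr\mathcal{B}$ there.
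  By Lemma~\ref{lem:frame}(iv), $\norm{\mathcal{O}(t,s) - I} \le C\Lambda(s)^{-1}$ for $s \le t$, and so $|\mathcal{O}(t,s)h|_{t} \le C|h|_{s}$.
  Since $f(0) = 0$, Duhamel's formula, \eqref{eq:forcing}, and Lemma~\ref{lem:frame}(iii) give
  \begin{equation*}
    |f_{k}(t)|_{t} \le \bigl( C_{1}(1 + A_{m_{k}-1}^{2}) + C_{A}\delta(t) \bigr)\delta(t)^{m_{k}},
  \end{equation*}
  with $C_{1} \ge 1$ independent of the $A_{m}$.
  Choose $A_{m} \defeq 2C_{1}(1 + A_{m-1}^{2}) + 2$.
  For small $\hbar$ the right-hand side is at most $\frac{1}{2}A_{m_{k}}\delta(t)^{m_{k}}$, so the interval contains all times under consideration.
  The second estimate in \eqref{eq:parameters} follows from \eqref{eq:quasi-optimal} and \eqref{eq:Y}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:error-norm}]
  By \eqref{eq:frame} and the unitarity of the Schr\"odinger flow,
  \begin{equation*}
    \norm{u_{N}(t) - \psi(t)} \le \int_{0}^{t}\norm{\mathsf{R}v}\,ds \le C\Lambda(t)\int_{0}^{t}\omega\,\delta^{N-1}\,ds \le C\Lambda(t)\,\delta(t)^{N-1}. \qedhere
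  \end{equation*}
\end{proof}

\section{Approximation of Expectation Values}
\label{sec:Expectation}
As in \cite{LaLu2020,BuDoHoLa2024}, the gain for expectation values comes from pairing the residual with an almost tangent vector.
Those works use Egorov's theorem.
We instead transport a Taylor polynomial of the observable backward in time, which keeps track of the growth rates.

\subsection{Backward Transport of the Observable}
Fix the final time $t$ and put $\bar{\delta} \defeq \delta(t)$.
Let $\Op$ be the Weyl quantization in $(y,\eta)$, with $\eta$ quantized as $-i\nabla$.
At time $s \in [0,t]$ let $\hat{\pi} \defeq -i\Lambda(s)^{-1}\nabla$.
By Proposition~\ref{prop:parameters}, each derivative of $\Lambda^{-1}(f + \tau_{F})$ is bounded by $C(1 + |y|)^{C}$.
Hence
\begin{equation}
  \label{eq:moments}
  \norm{y^{\alpha}\hat{\pi}^{\beta}v(s)} \le C_{\alpha\beta}.
\end{equation}
For a polynomial symbol $b$, let $[b]_{s}$ be the largest modulus of a coefficient of $b(y,\Lambda(s)\eta)$.

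By symplectic covariance, $\mathcal{U}_{t}^{-1}\hat{a}\,\mathcal{U}_{t} = \Op(\tilde{a})$ with
\begin{equation*}
  \tilde{a}(y,\eta) \defeq a\bigl( q + \eps Ly,\ p + \eps\mathcal{A}Ly + \eps L^{-T}\eta \bigr).
\end{equation*}
Let $\tilde{a}_{n}$ be the homogeneous Taylor term of $\tilde{a}$ of degree $n$ at the origin.

\begin{lemma}
  \label{lem:Taylor}
  For $n \ge 1$ and $J \ge 0$, we have $[\tilde{a}_{n}]_{t} \le C\bar{\delta}^{n}$ and $\norm{\Op(\tilde{a} - \sum_{n \le J}\tilde{a}_{n})\,v(t)} \le C\bar{\delta}^{J+1}$.
\end{lemma}

\begin{proof}
  See Appendix~\ref{sec:Taylor-proof}.
\end{proof}

Set $J \defeq 2N - 1$.
Define $B_{n}(s) = \Op(b_{n}(s))$ for $n = 1, \dots, J$ recursively by
\begin{equation}
  \label{eq:hierarchy}
  \dot{B}_{n} + i[K,B_{n}] = -i\sum_{3 \le j \le n+1}[w_{j},B_{n+2-j}],
  \qquad
  b_{n}(t) = \tilde{a}_{n},
\end{equation}
and let $B \defeq \sum_{n=1}^{J}B_{n}$.

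\begin{lemma}
  \label{lem:backward}
  For $0 \le s \le t$, the symbol $b_{n}(s)$ is a real polynomial of degree at most $n$ with $[b_{n}(s)]_{s} \le C\bar{\delta}^{n}$.
  Moreover,
  \begin{equation}
    \label{eq:defect-B}
    \norm{(\dot{B} + i[K + w,B])\,v(s)} \le C\delta(s)\,\bar{\delta}^{2N-1}.
  \end{equation}
\end{lemma}

\begin{proof}
  Since $K$ is quadratic, the homogeneous equation is solved by $b(s) = b(s') \circ O(s',s)$, where $O$ is the flow of $\dot{y} = G\eta$, $\dot{\eta} = -Gy$.
  This flow is orthogonal, and Lemma~\ref{lem:frame}(iv) gives $\norm{O(s',s) - I} \le C\Lambda(s)^{-1}$ for $s \le s'$.
  Therefore the matrix
  \begin{equation*}
    \operatorname{diag}(I,\Lambda(s')^{-1}I)\;O(s',s)\,\operatorname{diag}(I,\Lambda(s)I)
  \end{equation*}
  is bounded, and $[b(s)]_{s} \le C[b(s')]_{s'}$.

  The symbol of $i[w_{j},\Op(b)]$ is real and has degree at most $j - 2 + \deg b$.
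  Each of its terms contains an $\eta$-derivative of $b$, which gains a factor $\Lambda^{-1}$.
  By Lemma~\ref{lem:frame}(ii), its norm $[\,\cdot\,]_{s}$ is at most $C\delta(s)^{j-2}[b]_{s}$.
  Duhamel's formula and induction on $n$ give the first claim.

  Summing \eqref{eq:hierarchy} over $n$ yields
  \begin{equation*}
    \dot{B} + i[K + w,B] = \sum_{n=1}^{J}i[w_{>J+2-n},B_{n}].
  \end{equation*}
  The $n$-th term is a sum of operators $c\,\Lambda^{-|\kappa|}(\partial^{\kappa}w_{>J+2-n})\,y^{\alpha}\hat{\pi}^{\beta}$ with $|\kappa| \ge 1$ and $|c| \le C\bar{\delta}^{n}$.
  By Lemma~\ref{lem:frame}(ii) and \eqref{eq:moments}, it maps $v(s)$ to a vector of norm at most $C\delta(s)^{J+1-n}\bar{\delta}^{n} \le C\delta(s)\bar{\delta}^{J}$.
\end{proof}

\subsection{Doubling of the Order}
The next lemma expresses that $Bv$ is almost tangent to the manifold.

\begin{lemma}
  \label{lem:pairing}
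  Let $M \ge N$ and $v = \mathcal{U}_{s}^{-1}u_{M}$.
  Then $|\Re\ip{\mathsf{R}v}{Bv}| \le C\omega(s)\,\delta(s)^{N-1}\bar{\delta}^{N+1}$ for $0 \le s \le t$.
\end{lemma}

\begin{proof}
  Let $\mathfrak{A}$ be the class of polynomials
  \begin{equation*}
    h(y) = h_{1}(\bar{\delta}y) + i\Lambda(s)^{-1}h_{2}(\bar{\delta}y),
  \end{equation*}
  where $h_{1}$ and $h_{2}$ are real polynomials whose degrees and coefficients are bounded uniformly in $\hbar$, $s$, and $t$.
  This class is closed under sums and products.
  Up to a negligible multiple of $v$,
  \begin{equation*}
    \bar{\delta}\hat{\pi}_{j}(hv) = \bar{\delta}\Lambda^{-1}\bigl[ -i\partial_{j}h + h\,(\partial_{j}S + iy_{j} - i\partial_{j}F) \bigr]v.
  \end{equation*}
  By \eqref{eq:parameters}, the coefficients of degree $k$ of $F$ and of $\Lambda^{-1}S$ are $O(\bar{\delta}^{m_{k}})$.
  Since $1 + m_{k} \ge k - 1$, the polynomial $\bar{\delta}\Lambda^{-1}(\partial_{j}S + iy_{j} - i\partial_{j}F)$ belongs to $\mathfrak{A}$.
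  So does $-i\bar{\delta}\Lambda^{-1}\partial_{j}h$ for $h \in \mathfrak{A}$.
  Thus $\bar{\delta}y_{j}$ and $\bar{\delta}\hat{\pi}_{j}$ preserve $\mathfrak{A}v$, up to negligible terms that remain negligible under further applications of these operators.

  By Lemma~\ref{lem:backward}, $B$ is a real linear combination, with bounded coefficients, of products of these operators.
  Hence $Bv = hv + O(\hbar^{\infty})$ with $h \in \mathfrak{A}$, and
  \begin{equation*}
    \Re\ip{\mathsf{R}v}{Bv} = \int (\Re\mathsf{R}\,\Re h + \Im\mathsf{R}\,\Im h)\,|v|^{2}dy + O(\hbar^{\infty}).
  \end{equation*}
  By \eqref{eq:orthogonality}, the monomials of $h$ of degree at most $N$ contribute $O(\hbar^{\infty})$.
  The remaining part of $h$ has real part $O(\bar{\delta}^{N+1})$ and imaginary part $O(\Lambda^{-1}\bar{\delta}^{N+1})$.
  Its contribution is at most $C\norm{\mathsf{R}}_{s}\bar{\delta}^{N+1}$, and Proposition~\ref{prop:parameters} for $u_{M}$ finishes the proof.
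\end{proof}

\begin{proof}[Proof of \eqref{eq:error-observable}]
  Let $M \ge N$ and $v = \mathcal{U}_{s}^{-1}u_{M}$.
  Lemmas~\ref{lem:Taylor} and \ref{lem:backward} apply to this $v$, and $B$ does not depend on $M$.
  We have
  \begin{equation*}
    \frac{d}{ds}\ip{v}{Bv} = 2\Re\ip{\mathsf{R}v}{Bv} + \ip{v}{(\dot{B} + i[K + w,B])v}.
  \end{equation*}
  Integrating over $[0,t]$ and using the three lemmas and $\norm{v} = 1$, we obtain
  \begin{equation*}
    \exval{\hat{a}}_{u_{M}(t)} = a(q(t),p(t)) + \ip{g}{B(0)g} + O(\bar{\delta}^{2N}).
  \end{equation*}
  Therefore $\exval{\hat{a}}_{u_{N}(t)} - \exval{\hat{a}}_{u_{M}(t)} = O(\bar{\delta}^{2N})$ for each fixed $M$.

  It remains to compare $u_{M}$ with $\psi$.
  The constants in \eqref{eq:Gronwall} are uniform for $\hbar \le 1$ with our initial data, and the same proof applies to $\psi$.
  Since $\norm{\hat{a}u} \le C(\norm{u} + \norm{xu} + \norm{\hat{p}u})$, we get $\norm{\hat{a}u_{M}} + \norm{\hat{a}\psi} \le Ce^{Ct} \le C\hbar^{-C'}$ with $C'$ independent of $M$.
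  By \eqref{eq:error-norm} for $u_{M}$,
  \begin{equation*}
    \bigl| \exval{\hat{a}}_{u_{M}(t)} - \exval{\hat{a}}_{\psi(t)} \bigr| \le C_{M}\hbar^{\nu(M-1) - 1 - C'}.
  \end{equation*}
  For large $M$ this is $O(\hbar^{N})$, and $\hbar^{N} \le \bar{\delta}^{2N}$.
\end{proof}

\section{Optimality of the Rates and of the Dimension}
\label{sec:Optimality}
We now compare $\M_{N}$ with arbitrary finite-dimensional models, in the spirit of the nonlinear widths of \citet{DeHoMi1989}.
Fix $(q_{0},p_{0},\mathcal{C}_{0}) = (0,e_{1},iI)$ and a time $T > 0$ with $\arctan T \notin \pi\mathbb{Q}$, for example $T = 2$.
Write $\psi_{V}$ for the exact solution at time $T$ with potential $V$.

A {\em model of dimension $D$} for a family $\mathscr{V}$ of potentials consists of a metric space $X$ of covering dimension $D$, a continuous map $\mathsf{p}\colon \mathscr{V} \to X$ (the parameters at time $T$), and an arbitrary map $\mathsf{u}$ from $X$ to the unit sphere of $L^{2}(\R^{d})$ (the ansatz).
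All three may depend on $\hbar$.
The reduced dynamics of Theorem~\ref{thm:Hamiltonian}(iv) is a model of dimension $D_{N}$.

\begin{theorem}
  \label{thm:optimality}
  Let $N \ge 2$.
  There are a compact cube $\mathscr{V}$ in a finite-dimensional subspace of $C_{c}^{\infty}(\R^{d})$, finitely many real $a_{j} \in C_{c}^{\infty}(T^{*}\R^{d})$, and $c, \hbar_{0} > 0$ with the following property.
  For $\hbar \le \hbar_{0}$, every model for $\mathscr{V}$ of dimension less than $D_{N+1}$ satisfies
  \begin{equation*}
    \sup_{V \in \mathscr{V}}\min_{\theta}\norm{\psi_{V} - e^{i\theta}\mathsf{u}(\mathsf{p}(V))} \ge c\,\hbar^{(N-1)/2},
    \qquad
    \sup_{V \in \mathscr{V}}\max_{j}\bigl| \exval{\hat{a}_{j}}_{\psi_{V}} - \exval{\hat{a}_{j}}_{\mathsf{u}(\mathsf{p}(V))} \bigr| \ge c\,\hbar^{N}.
  \end{equation*}
\end{theorem}

\begin{remark}
  With Theorem~\ref{thm:accuracy}, this determines the optimal orders for every dimension $D \ge D_{2}$.
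  If $D_{N} \le D < D_{N+1}$, they are $\hbar^{(N-1)/2}$ and $\hbar^{N}$, and the reduced dynamics on $\M_{N}$ attains both.
  In particular, any improvement on the Gaussian rates requires the full dimension $D_{3}$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:optimality}]
  Put $n \defeq N + 1$.
  We use Sections~\ref{sec:WaveFunction} and \ref{sec:Expectation} for $u_{n}$ on $[0,T]$ with $\sigma = 0$.
  All estimates are uniform over a compact cube of potentials.

  {\em Step 1: The classical limit of the phase.}
  Write $u_{n} = \mathcal{U}_{t}(ge^{f + \tau_{F}})$ and define the complex polynomial
  \begin{equation*}
    \Phi(x) \defeq p \cdot (x - q) + \tfrac{1}{2}(x - q)^{T}\mathcal{C}(x - q) - i\hbar\,f\bigl( \eps^{-1}L^{-1}(x - q) \bigr).
  \end{equation*}
  Then $(\hat{p} - \nabla\Phi)u_{n} = O(\hbar^{\infty})$.
  By \eqref{eq:parameters}, the homogeneous part $f^{[k]}$ of $f$ of degree $k$ is $O(\eps^{m_{k}})$, and $\dot{f} + i\mathcal{L}f - Z = O(\eps^{n-1})$.
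  Taking the part of degree $k \in \{3, \dots, n\}$ shows that $h_{k} \defeq \eps^{2-k}f^{[k]}$ satisfies
  \begin{equation*}
    \dot{h}_{k} = -i\,y^{T}G\nabla h_{k} + \frac{i}{2}\sum_{\substack{j + l = k + 2\\ j,l \ge 3}}\nabla h_{j}^{T}G\nabla h_{l} - \frac{i}{k!}D^{k}V(q) \cdot (Ly)^{k} + O(\eps),
    \qquad h_{k}(0) = 0.
  \end{equation*}
  Let $h_{k}^{0}$ solve these equations without the $O(\eps)$ terms.
  By Gronwall's lemma, $\Phi = \Phi^{0} + O(\eps)$ in $\Pol_{n}^{\C}/\C$, where
  \begin{equation*}
    \Phi^{0} \defeq p \cdot (x - q) + \tfrac{1}{2}(x - q)^{T}\mathcal{C}(x - q) - i\sum_{k=3}^{n}h_{k}^{0}\bigl( L^{-1}(x - q) \bigr).
  \end{equation*}
  This is the Gaussian beam phase of degree $n$.
  It is independent of $\hbar$ and smooth in any parameters of $V$, and $\partial_{t}\Phi^{0} + \frac{1}{2}\nabla\Phi^{0} \cdot \nabla\Phi^{0} + V$ is constant in $x$ up to $O(|x - q|^{n+1})$.

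  {\em Step 2: The potential controls the phase.}
  For $V = 0$ we have $q = te_{1}$, $\mathcal{C} = i(1 + it)^{-1}I$, and $h_{k}^{0} = 0$.
  Let $\Psi$ be the derivative of $\Phi^{0}$ at $V = 0$ in the direction $W$, and let $\Psi_{\alpha} \defeq \partial^{\alpha}\Psi(te_{1})$.
  Linearizing the last equation of Step~1 gives $\dot{\Psi}_{\alpha} + i|\alpha|(1 + it)^{-1}\Psi_{\alpha} = -\partial^{\alpha}W(te_{1})$, so
  \begin{equation*}
    (1 + iT)^{|\alpha|}\,\Psi_{\alpha}(T) = -\int_{0}^{T}(1 + it)^{|\alpha|}\,\partial^{\alpha}W(te_{1})\,dt,
    \qquad 1 \le |\alpha| \le n.
  \end{equation*}
  We claim that the real-linear map $W \mapsto \Psi(T)$ from $C_{c}^{\infty}(\R^{d})$ to $\Pol_{n}^{\C}/\C$ is onto.
  Otherwise there are $c_{\alpha} \in \C$, not all zero, such that the real part of the corresponding combination of these integrals vanishes for all $W$.
  Write $x = (x_{1},x')$ and $\alpha = (j,\beta)$, and take $W = \chi(x_{1})\,x'^{\beta}/\beta!$ near the trajectory.
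  For each $\beta$ and all smooth real $\chi$ we get
  \begin{equation*}
    \sum_{j}\int_{0}^{T}\Re\bigl( c_{j,\beta}(1 + it)^{j+|\beta|} \bigr)\chi^{(j)}(t)\,dt = 0.
  \end{equation*}
  Choose $\beta$ with some $c_{j,\beta} \ne 0$, and let $j$ be the largest such index.
  Then $\Re(c_{j,\beta}(1 + it)^{j+|\beta|})$ vanishes at $t = 0$ and $t = T$.
  For $j = 0$ it vanishes identically, and for $j \ge 1$ these two values are, up to sign, the coefficients of $\chi^{(j-1)}(0)$ and $\chi^{(j-1)}(T)$ after integration by parts.
  Since $(1 + iT)^{j+|\beta|}$ is not real, $c_{j,\beta} = 0$, a contradiction.

  The space $\Pol_{n}^{\C}/\C$ has real dimension $D_{n}$.
  By the inverse function theorem, there is a small cube $\mathscr{V}$ of dimension $D_{n}$, centered at $V = 0$, on which $V \mapsto \Phi^{0}(T)$ is injective.
  By compactness and Step~1, for small $\hbar$ the phases $\Phi$ and $\Phi'$ at time $T$ of any two potentials $V$ and $V'$ on opposite faces are at distance at least $c$ in $\Pol_{n}^{\C}/\C$.

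  {\em Step 3: Different phases give different states.}
  Let $u$ and $u'$ be the values of $u_{n}(T)$ for such $V$ and $V'$.
  Set $\Gamma \defeq \nabla(\Phi' - \Phi)$ and $\varkappa \defeq \norm{\Gamma u'}$.
  The polynomial $\Gamma$ has degree at most $N$.
  In the variable $y$ of $u'$, its coefficients therefore have size at least $c\eps^{N}$, and Lemma~\ref{lem:chart} gives $\varkappa \ge c\eps^{N}$.
  The operators $\Xi_{j} \defeq \hat{p}_{j} - \partial_{j}\Phi$ satisfy
  \begin{equation*}
    \Xi_{j}u = O(\hbar^{\infty}),
    \qquad
    \Xi_{j}u' = \Gamma_{j}u' + O(\hbar^{\infty}).
  \end{equation*}

  The expectation values of $\sum_{j}\Xi_{j}^{*}\Xi_{j}$ in $u$ and $u'$ thus differ by at least $c\hbar^{N}$.
  The Weyl symbol of this operator is a real polynomial of degree at most $2N$ with bounded coefficients.
  So the same lower bound, with a smaller $c$, holds for some monomial of degree at most $2N$.
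  Let the $a_{j}$ be these monomials times a cutoff that equals one near all the points $(q(T),p(T))$.
  By Lemma~\ref{lem:Taylor} with large $J$, the cutoff changes the expectation values by $O(\hbar^{\infty})$.
  Hence
  \begin{equation}
    \label{eq:separation-observable}
    \max_{j}\bigl| \exval{\hat{a}_{j}}_{u} - \exval{\hat{a}_{j}}_{u'} \bigr| \ge c\,\hbar^{N}.
  \end{equation}

  Next, for any $\theta$,
  \begin{equation*}
    \sum_{j}\ip{\Xi_{j}^{*}(\Gamma_{j}u')}{u' - e^{i\theta}u} = \varkappa^{2} + O(\hbar^{\infty}),
  \end{equation*}
  while
  \begin{equation*}
    \Xi_{j}^{*}(\Gamma_{j}u') = \bigl[ -i\hbar\,\partial_{j}\Gamma_{j} + (2i\Im\partial_{j}\Phi' + \overline{\Gamma}_{j})\Gamma_{j} \bigr]u' + O(\hbar^{\infty}).
  \end{equation*}
  In the variable $y$ of $u'$, both $\hbar\nabla_{x}$ and $\Im\nabla\Phi'$ have coefficients $O(\eps)$.
  So the last vector has norm at most $C(\eps\varkappa + \varkappa^{2})$, and
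  \begin{equation}
    \label{eq:separation-norm}
    \norm{u' - e^{i\theta}u} \ge \frac{c\,\varkappa}{\eps + \varkappa} \ge c'\hbar^{(N-1)/2}.
  \end{equation}
  By Theorem~\ref{thm:accuracy}, replacing $u$ and $u'$ by $\psi_{V}$ and $\psi_{V'}$ changes \eqref{eq:separation-observable} by $O(\hbar^{N+1})$ and \eqref{eq:separation-norm} by $O(\hbar^{N/2})$.
  Both bounds therefore hold for the exact solutions.

  {\em Step 4: Topology.}
  Lebesgue's covering theorem~\cite{HuWa1941} says that if a $D$-dimensional cube is covered by finitely many open sets, none of which meets two opposite faces, then some point lies in $D + 1$ of them.
  Suppose that $\mathsf{p}$ maps each pair of opposite faces of $\mathscr{V}$ to disjoint sets.
  The compact set $\mathsf{p}(\mathscr{V})$ has dimension less than $D_{n}$.
  It thus has a finite open cover, with each point in at most $D_{n}$ members, in which no member meets the images of two opposite faces.
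  Pulling this cover back contradicts Lebesgue's theorem.
  Hence $\mathsf{p}(V) = \mathsf{p}(V')$ for some $V$ and $V'$ on opposite faces, and the theorem follows from Step~3 and the triangle inequality.
\end{proof}

\section{Example~1: Motion at a Barrier Top}
\label{sec:Barrier}
Let $p_{0} = 0$, and let $q_{0}$ be a non-degenerate local maximum of $V$.
Write $\nabla^{2}V(q_{0}) = -\mathsf{A}^{2}$ with $\mathsf{A} > 0$.
The matrix $Q$ in the proof of Lemma~\ref{lem:frame} satisfies
\begin{equation*}
  \lim_{t \to \infty}e^{-t\mathsf{A}}Q(t) = \tfrac{1}{2}\mathsf{A}^{-1}(\mathsf{A} + \mathcal{C}_{0})Q(0),
\end{equation*}
and the limit is invertible because $\Im\mathcal{C}_{0} > 0$.
Since $\norm{\mathcal{B}} = \norm{Q^{-1}}^{2}$, condition~\eqref{eq:rates} holds with $\lambda$ the largest and $\sigma$ the smallest eigenvalue of $\mathsf{A}$.

If the maximum is isotropic, and in particular if $d = 1$, then $\sigma = \lambda$.
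Theorem~\ref{thm:accuracy} gives
\begin{equation*}
  \norm{u_{N}(t) - \psi(t)} \le C\hbar^{(N-1)/2}e^{(N+1)\lambda t},
  \qquad
  \bigl| \exval{\hat{a}}_{u_{N}(t)} - \exval{\hat{a}}_{\psi(t)} \bigr| \le C\hbar^{N}e^{2N\lambda t}
\end{equation*}
for $t \le (1 - 2\nu)T_{E}$.
The first error tends to zero up to any fixed fraction of $T_{E}$ below $\frac{N-1}{N+1}$.
This threshold is $1/3$ for Gaussians and tends to one as $N \to \infty$.
The second error tends to zero up to any fixed fraction below one, even for $N = 2$.
The barrier in the tunneling example of \cite{OhLe2013} is of this type, once the cubic potential is modified at infinity.

\section{Example~2: Breakdown at Caustics}
\label{sec:Caustic}
One might hope that increasing $N$ always extends the approximation toward $T_{E}$.
This is false.

\begin{proposition}
  For $d = 2$ there are a potential and a Gaussian initial value that satisfy \eqref{eq:rates} with $\sigma = 0$, and sequences $\hbar_{n} \to 0$ and $t_{n} = T_{E}/3 + O(1)$, such that for every $N$
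  \begin{equation*}
    \liminf_{n \to \infty}\ \operatorname{dist}\bigl( \psi(t_{n}),\M_{N} \bigr) > 0.
  \end{equation*}
\end{proposition}

\begin{proof}
  Let $k$ be smooth and $2\pi$-periodic, such that $\ddot{\xi} + k(t)\xi = 0$ has the Floquet multipliers $-e^{\pm 2\pi\lambda}$ with $\lambda > 0$.
  A Mathieu equation in its first instability zone will do.
  There are real solutions $\xi_{\pm} = e^{\pm\lambda t}c_{\pm}(t)$ with $c_{\pm}(t + 2\pi) = -c_{\pm}(t)$ and $\xi_{+}\dot{\xi}_{-} - \dot{\xi}_{+}\xi_{-} = 1$.
  Shifting time, we may assume $c_{+}(0) = 0$.
  With a cutoff $\chi$ equal to one near zero, set
  \begin{equation*}
    V(x) \defeq \chi(x_{2})\bigl( \tfrac{1}{2}k(x_{1})x_{2}^{2} + c_{+}(x_{1})x_{2}^{3} \bigr),
    \qquad q_{0} = 0, \quad p_{0} = e_{1}.
  \end{equation*}
  Then $q(t) = te_{1}$, condition~\eqref{eq:rates} holds, and
  \begin{equation*}
    V(x) = \tfrac{1}{2}k(t)x_{2}^{2} + c_{+}(t)x_{2}^{3} + O\bigl( |x_{1} - t|\,x_{2}^{2} + x_{2}^{4} \bigr).
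  \end{equation*}

  Let $\mathcal{V}(t)$ be the propagator of $\frac{1}{2}|\hat{p}|^{2} + \frac{1}{2}k(t)x_{2}^{2}$.
  There are operators $\hat{Y}$ and $\hat{Z}$, real-linear in $(x_{2},\hat{p}_{2})/\eps$, with $[\hat{Y},\hat{Z}] = i$ and
  \begin{equation*}
    \mathcal{V}^{*}x_{2}\mathcal{V} = \eps(\xi_{+}\hat{Y} + \xi_{-}\hat{Z}),
    \qquad
    \mathcal{V}^{*}\hat{p}_{2}\mathcal{V} = \eps(\dot{\xi}_{+}\hat{Y} + \dot{\xi}_{-}\hat{Z}).
  \end{equation*}
  Take for $\psi_{0}$ a product Gaussian whose second factor is annihilated by $\hat{Y} + i\hat{Z}$.
  Let
  \begin{equation*}
    \theta(t) \defeq \eps\int_{0}^{t}e^{3\lambda s}c_{+}(s)^{4}\,ds,
    \qquad
    t_{n} \defeq 4\pi n,
  \end{equation*}
  and define $\hbar_{n}$ by $\theta(t_{n}) = 1$.
  Then $t_{n} = T_{E}/3 + O(1)$.

  Put $\tilde{\psi}(t) \defeq \mathcal{V}(t)e^{-i\theta(t)\hat{Y}^{3}}\psi_{0}$.
  For $0 \le \theta \le 1$, the states $e^{-i\theta\hat{Y}^{3}}\psi_{0}$ have bounded moments of all orders in $(x - q_{0},\hat{p} - p_{0})/\eps$.
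  The term $\dot{\theta}\hat{Y}^{3}$ cancels the leading part of $\hbar^{-1}c_{+}\mathcal{V}^{*}x_{2}^{3}\mathcal{V}$, and so
  \begin{equation*}
    \Bigl\| \Bigl( \partial_{t} + \frac{i}{\hbar}\hat{H} \Bigr)\tilde{\psi} \Bigr\| \le C\bigl( \eps(1 + t)e^{2\lambda t} + \eps^{2}e^{4\lambda t} \bigr),
    \qquad 0 \le t \le t_{n}.
  \end{equation*}
  Since $\eps e^{3\lambda t_{n}}$ is bounded, $\norm{\psi(t_{n}) - \tilde{\psi}(t_{n})} \to 0$.

  At $t_{n}$ we have $\xi_{+} = 0$.
  After a dilation of $x_{2}$ and multiplication by a real quadratic phase, the operators $\mathcal{V}\hat{Z}\mathcal{V}^{*}$ and $\mathcal{V}\hat{Y}\mathcal{V}^{*}$ therefore become $y_{2}$ and $i\partial_{y_{2}}$.
  The first factor of $\tilde{\psi}$ is a Gaussian.
  Hence, up to transformations that preserve $\M_{N}$ by (M3), $\tilde{\psi}(t_{n})$ is the fixed function
  \begin{equation*}
    \mathsf{f}(y) = c\,e^{-y_{1}^{2}/2}\int_{\R}e^{iy_{2}\eta + i\eta^{3} - \eta^{2}/2}\,d\eta,
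    \qquad c > 0.
  \end{equation*}
  The integral is an exponential times an Airy function, so $\mathsf{f}$ is real, changes sign, and is nonzero almost everywhere.

  Suppose that $\sqrt{\rho_{j}}\,e^{iS_{j}} \to \mathsf{f}$ in $L^{2}$ with $S_{j} \in \Pol_{N}$.
  Then $|\mathsf{f}|e^{iS_{j}} \to \mathsf{f}$, and so the average of $e^{iS_{j}}$ over a small ball on which $\mathsf{f} > 0$ tends to one.
  By the van der Corput estimate for polynomial phases~\cite[Proposition~2.1]{StWa2001}, such an average is $O(R^{-1/N})$, where $R$ is the size of the non-constant coefficients of the phase.
  These coefficients are therefore bounded, and a subsequence of $S_{j}$ converges modulo $2\pi$ to a polynomial $S$.
  Then $e^{iS} = \operatorname{sign}\mathsf{f}$ almost everywhere, which is impossible for a continuous function.
  So $\mathsf{f}$ has positive distance from $\M_{N}$.
\end{proof}

\section{Conclusion}
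Gaussian wave packet dynamics is the first member of a hierarchy of complete Hamiltonian systems, in which the moments of the density are conjugate to the coefficients of a polynomial phase.
On bounded time intervals, each member has the best orders of accuracy that its dimension allows, for the wave function and for expectation values at once.
For these manifolds, the wave function is approximated up to one third of the Ehrenfest time and in general no further, while uniform spreading gives times arbitrarily close to the Ehrenfest time.
We have not determined whether some other finite-dimensional symplectic manifold can follow the solution through caustics at later times, nor how the constants grow with $N$.

\appendix

\section{Proof of Lemma~\ref{lem:Taylor}}
\label{sec:Taylor-proof}
All quantities are evaluated at time $t$.
Lemma~\ref{lem:frame}(i) gives $\eps\norm{L} + \eps\norm{\mathcal{A}L} \le C\bar{\delta}$.
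We also have $\eps\norm{L^{-1}} \le C\bar{\delta}/\Lambda$.
For $\sigma = 0$ this is again Lemma~\ref{lem:frame}(i), and for $\sigma > 0$ it follows from $\norm{L^{-1}} \le Ce^{-\sigma t} \le Ce^{(3\lambda - 4\sigma)t}$.
Hence $\tilde{a}$ is a function of $\zeta \defeq (\bar{\delta}y,\bar{\delta}\eta/\Lambda)$ whose $\zeta$-derivatives of positive order are uniformly bounded.
This proves the first claim.

The Taylor remainder is $\sum_{|\alpha| = J+1}c_{\alpha}(\zeta)\zeta^{\alpha}$, where the $c_{\alpha}$ and their derivatives are uniformly bounded.
Let $\hat{\zeta}_{j} \defeq \Op(\zeta_{j})$, and let $\zeta_{j'}$ be the variable conjugate to $\zeta_{j}$.
For any symbol $c$,
\begin{equation*}
  \Op(c\,\zeta_{j}) = \Op(c)\,\hat{\zeta}_{j} \pm \frac{i\bar{\delta}^{2}}{2\Lambda}\Op(\partial_{\zeta_{j'}}c).
\end{equation*}
By induction on $|\alpha|$, the operator $\Op(c_{\alpha}\zeta^{\alpha})$ is a finite sum of terms
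\begin{equation*}
  (\bar{\delta}^{2}/\Lambda)^{k}\,\Op(c)\,\hat{\zeta}_{j_{1}}\cdots\hat{\zeta}_{j_{l}},
  \qquad 2k + l \ge |\alpha|,
\end{equation*}
where $c$ and its derivatives are uniformly bounded.
As $\bar{\delta} \le 1 \le \Lambda$, the same bounds hold for derivatives in $(y,\eta)$.
By the Calder\'on--Vaillancourt theorem~\cite[Theorem~4.23]{Zw2012}, the $L^{2}$ operator norm of $\Op(c)$ is bounded in terms of finitely many of these derivatives.
By \eqref{eq:moments}, $\norm{\hat{\zeta}_{j_{1}}\cdots\hat{\zeta}_{j_{l}}v} \le C\bar{\delta}^{l}$.
Each term therefore maps $v$ to a vector of norm at most $C\bar{\delta}^{J+1}$. \qed

\end{document}
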